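\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}

\title[The power spectra of single-field inflation]{Characterization and stable inversion of the power spectra of single-field inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

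\begin{document}

\begin{abstract}
We solve the inverse problem for the primordial curvature spectrum of canonical single-field inflation, in linear perturbation theory and with no slow-roll approximation. We show that the Mukhanov--Sasaki equation defines a bijection between a dilation invariant class of pump fields and the set of all positive functions that have a finite total enhancement and whose spectral index is bounded together with its runnings. The inverse map is given by an extremal problem for entire functions, and it is H\"older stable with every exponent less than one. One integral condition decides whether a spectrum in this set comes from an inflaton potential, and the potential is then determined by the spectrum and the initial Hubble rate. In particular, every smooth positive function on a compact range of wavenumbers is the exact spectrum, on that range, of an inflating model. This settles the steepest growth problem: growth like $k^p$ can be sustained for any $p$ over any number of decades, with no preceding dip, while the slow-roll parameter $\eta$ obeys a bound independent of the number of decades. The proofs combine a scaling identity for the extremal problem with Darboux transformations.
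\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the inverse problem}
A spatially flat universe filled with one canonical scalar field $\phi$ is described, in reduced Planck units, by
\begin{equation}\label{e:friedmann}
3H^2=\tfrac12\dot\phi^2+V(\phi),\qquad \ddot\phi+3H\dot\phi+V'(\phi)=0,\qquad H=\dot a/a .
\end{equation}
Let $\tau$ be conformal time, $d\tau=dt/a$, and write $x=-\tau$. By a \emph{model} we mean a smooth potential $V$ on an open interval together with a solution of \eqref{e:friedmann} such that $H>0$, $\dot\phi\ne0$, the field $\phi$ runs through the whole interval, $x$ runs through $(0,\infty)$, and $a\to\infty$ as $x\to0$. We identify models that differ by $\phi\mapsto\pm\phi+c$. The slow-roll parameters and the \emph{pump field} are
\[
\eps=-\frac{\dot H}{H^2},\qquad \eta=\frac{d\log\eps}{d\log a},\qquad z=a\sqrt{2\eps}.
\]
The universe inflates as long as $\eps<1$. From now on, primes denote derivatives in $x$.

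Linear scalar perturbations of wavenumber $k>0$ in the Bunch--Davies state are governed by the Mukhanov--Sasaki equation (see \cite{MFB})
\begin{equation}\label{e:MS}
-f''+\frac{z''}{z}f=k^2f,\qquad e^{-ikx}f(x,k)\to1\quad\text{as }x\to\infty .
\end{equation}
The observable quantity is the \emph{curvature power spectrum}
\begin{equation}\label{e:P}
P(k)=\frac{k^2}{4\pi^2}\,\lim_{x\to0}\left|\frac{f(x,k)}{z(x)}\right|^2 .
\end{equation}
It depends only on the pump field, and we write $\Phi:z\longmapsto P$ for this non-linear map. The inverse problem asks which functions $P$ arise from a model, and to what extent $P$ determines $V$.

These questions go back to \cite{SBB,HB}. They have mostly been studied within slow-roll expansions, see \cite{LLK} and \cite{JSGL}. Starobinsky \cite{Sta} treated the flat spectrum exactly. The work closest to ours is that of Habib, Heitmann and Jungman \cite{HHJ}, who related $P$ to a Jost function and proposed to recover $z''/z$ with the Gel'fand--Levitan equation. As far as we know, the range of $\Phi$ has not been determined.

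The range matters for the formation of primordial black holes, which requires $P$ to grow by several orders of magnitude and forces a departure from slow roll. Byrnes, Cole and Patil \cite{BCP} asked how fast this growth can be, and arrived at a steepest rate $k^4$ by matching phases of constant $\eta$. Carrilho, Malik and Mulryne \cite{CMM} found the rate $k^5(\log k)^2$, and proposed it as the steepest growth that a canonical field can sustain. Faster growth has since been seen in particular single-field systems \cite{RSSS,Tas}, and the effect of excited initial states is studied in \cite{CMPW}. On the other hand, \cite{CGBP} argues that $k^4$ is robust when transitions are smooth and the total growth is limited. All these conclusions rest on specific families of backgrounds.

In this work we determine the range of $\Phi$ on a large class of pump fields. It turns out that \eqref{e:friedmann} and \eqref{e:MS} impose no restriction on the shape of $P$ in any compact range of wavenumbers, apart from smoothness and positivity.

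\subsection{Characterization of the spectra}
Let $D$ denote $x\,d/dx$ or $k\,d/dk$, according to the variable. For a smooth positive function $g$ on $(0,\infty)$ put
\[
[g]_j:=\max_{1\le i\le j}\ \sup|D^i\log g| .
\]
Define also
\[
\Gamma_{\cZ}(z):=\sup_{x_1\le x_2}\frac{x_2z(x_2)}{x_1z(x_1)},\qquad
\Gamma_{\cP}(P):=\sup_{k_1\le k_2}\frac{P(k_2)}{P(k_1)} .
\]
We work with the following classes of smooth positive functions:
\begin{align*}
\cZ&:=\{z:\ \Gamma_{\cZ}(z)<\infty\text{ and }[z]_j<\infty\text{ for all }j\},\\
\cP&:=\{P:\ \Gamma_{\cP}(P)<\infty\text{ and }[P]_j<\infty\text{ for all }j\}.
\end{align*}
When $\eps$ is small, $xz\approx\sqrt{2\eps}/H$. Thus $z\in\cZ$ means that $\eta$ is bounded together with its derivatives, and that $\eps/H^2$ can drop only by a finite factor, which may be arbitrarily large. For instance, $\cZ$ contains every smooth positive function that equals a multiple of $x^{-\ell}$, $\ell\geq1$, near each end of $(0,\infty)$, however many ultra-slow-roll phases occur in between. Similarly, $P\in\cP$ means that the spectral index $1+D\log P$ and all its runnings are bounded, and that the total enhancement of $P$ is finite.

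\begin{mtheorem}[Characterization]\label{t:bijection}
The map $\Phi$ is a bijection from $\cZ$ onto $\cP$.
\end{mtheorem}

Some condition like $\Gamma_{\cZ}(z)<\infty$ is needed for injectivity. Indeed, for $c>0$ the function $z\,(1+c\int_0^xz^{-2})$ has the same spectrum as $z$, which is the duality of Wands \cite{Wan}.

The potentials $z''/z$ in Theorem \ref{t:bijection} are of size $x^{-2}$, and $x^2z''/z$ need not have a limit at either end. So they are not short-range perturbations of a Bessel operator, which is the setting of the classical inverse theory \cite{GL,CS}.

The next theorem passes from pump fields to exact solutions of \eqref{e:friedmann}.

\begin{mtheorem}[Existence and uniqueness of the potential]\label{t:model}
A function $P$ is the spectrum of a model with pump field in $\cZ$ if and only if
\begin{equation}\label{e:IR}
P\in\cP\qquad\text{and}\qquad \int_0^1\frac{dk}{kP(k)}<\infty .
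\end{equation}
In that case the following holds.
\begin{enumerate}[i)]
\item For every $H_*\in(0,\infty)$ there is exactly one such model with $H\to H_*$ as $x\to\infty$. It satisfies
\begin{equation}\label{e:epseta}
\eps\le\tfrac12H_*^2(xz)^2,\qquad |\eta+2|\le2[z]_1 .
\end{equation}
\item Suppose that $k^{1-n_s}P(k)$ has a finite positive limit as $k\to\infty$ for some $n_s<1$, and let $\frac{1-n_s}{3-n_s}<\bar\eps<1$. If $H_*$ is small enough, then $V>0$ and $\eps\le\bar\eps$ at all times.
\end{enumerate}
\end{mtheorem}

Any red tilt at small $k$ gives the integral condition in \eqref{e:IR}. A smooth positive function on a compact interval $[k_1,k_2]\subset(0,\infty)$ can be extended so as to equal $Ak^{n_s-1}$ outside a slightly larger interval. It is therefore the restriction of the exact spectrum of a model that inflates at all times. For $n_s=0.965$ one can take $\bar\eps=0.02$.

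\subsection{Stable reconstruction of the pump field}
Let $\cE_x$ be the set of even entire functions of exponential type at most $x$.

\begin{mtheorem}[Reconstruction]\label{t:formula}
Let $z\in\cZ$ and $P=\Phi(z)$. Define
\begin{equation}\label{e:extremal}
M(x):=\sup\left\{|F(0)|^2:\ F\in\cE_x,\ \int_0^\infty|F(k)|^2\frac{k^4\,dk}{2\pi^3P(k)}\le1\right\}.
\end{equation}
Then $M$ is smooth, $M'>0$, and
\begin{equation}\label{e:zfromM}
z(x)=\sqrt{M'(x)}\int_x^\infty\frac{dt}{M'(t)} .
\end{equation}
\end{mtheorem}

Formulas of this kind originate in the work of Krein and de Branges, see \cite{dB,DM}. Their expression through truncated Toeplitz operators, which we use below, appears for canonical systems in \cite{BR,MP}. Our main observation is that a change of $x$ in \eqref{e:extremal} amounts to a dilation of $P$. Derivatives of $M$ can thus be traded for derivatives of the spectrum. This leads to the following estimates.

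We call a family in $\cZ$ or in $\cP$ \emph{bounded} if the corresponding $\Gamma$ and each of the quantities $[\,\cdot\,]_j$ are bounded on it.

\begin{mtheorem}[Bounds and stability]\label{t:stability}
The inverse of $\Phi$ has the following properties.
\begin{enumerate}[i)]
\item For all $j\ge2$ and $B>0$ there is $C_{j,B}$ such that every $z\in\cZ$ with $[\Phi(z)]_{j+1}\le B$ satisfies $[z]_j\le C_{j,B}$.
\item Given a bounded family in $\cP$, an integer $j\ge0$ and $0<\gamma<1$, there is $C$ such that
\[
\sup\left|D^j\log\frac{z_1}{z_2}\right|\le C\left(\sup\left|\log\frac{P_1}{P_2}\right|\right)^{\gamma}
\]
whenever $z_1,z_2\in\cZ$, the spectra $P_i=\Phi(z_i)$ belong to the family, and $\sup|\log(P_1/P_2)|\le1$.
\end{enumerate}
\end{mtheorem}

The constant in i) does not involve the total enhancement $\Gamma_{\cP}$. This is what allows steep growth to be sustained.

\subsection{Growth and features of the spectrum}
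We can now answer the question of \cite{BCP,CMM}.

\begin{mcorollary}[No steepest growth]\label{c:growth}
Let $p>0$, $n_s<1$ and $\frac{1-n_s}{3-n_s}<\bar\eps<1$. There is a constant $C$, depending only on $p$ and $n_s$, with the following property. For all $A>0$ and $0<k_1<k_2$ there is a model with
\[
V>0,\qquad \eps\le\bar\eps,\qquad|\eta|\le C\qquad\text{at all times},
\]
whose spectrum satisfies, for some $A_1,A_2>0$,
\[
P(k)=\begin{cases}Ak^{n_s-1},&k\le k_1/2,\\ A_1k^p,&k_1\le k\le k_2,\\ A_2k^{n_s-1},&k\ge2k_2,\end{cases}
\]
and for which $k^{1-n_s}P(k)$ is non-decreasing.
\end{mcorollary}

The last property shows that the dip which precedes the growth in the usual ultra-slow-roll examples can be absent.

Matching calculations usually deal with features of finite duration. Given $n_s\le1$, set $\ell=(3-n_s)/2$. We say that a smooth positive $z$ has a \emph{finite feature} if $x^\ell z$ is constant near $0$ and constant near $\infty$. This restriction cannot be detected at any finite accuracy.

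\begin{mtheorem}[Features of finite duration]\label{t:finite}
Let $n_s\le1$ and let $P$ be a positive function on $(0,\infty)$. The following are equivalent.
\begin{enumerate}[i)]
\item There are pump fields $z_n$ with finite features such that $\sup|\log(\Phi(z_n)/P)|\to0$.
\item The function $k^{1-n_s}P(k)$ is continuous and has finite positive limits at $0$ and at $\infty$.
\end{enumerate}
If moreover $P\in\cP$, the $z_n$ can be chosen so that $\sup|D^j\log(\Phi(z_n)/P)|\to0$ for every $j$.
\end{mtheorem}

\begin{remark}
Like the steepest growth problem itself, these results concern the linear spectrum \eqref{e:P}. They say nothing about loop corrections, non-Gaussianity, or the backreaction of the perturbations, which leads to constraints of another kind \cite{IL}. The potentials that we obtain need not be monotone, and we do not compute the optimal constant $C$ in Corollary \ref{c:growth}.
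\end{remark}

\subsection{Structure of the paper}
Section \ref{s:direct} treats the direct problem and shows that $\Phi(\cZ)\subset\cP$. Theorem \ref{t:formula}, and with it the injectivity of $\Phi$, is proved in Section \ref{s:spectral}. Section \ref{s:stability} contains the scaling argument and the proof of Theorem \ref{t:stability}. Surjectivity is established in Section \ref{s:existence}. In Section \ref{s:potential} we solve the background equations and prove Theorem \ref{t:model}. Corollary \ref{c:growth} and Theorem \ref{t:finite} are deduced in Section \ref{s:features}.

\section{The direct problem}\label{s:direct}

We say that a sequence in $\cZ$ or $\cP$ \emph{converges boundedly} if it is a bounded family and the logarithms of its terms converge locally uniformly. All derivatives then converge locally uniformly, and the limit belongs to the same class. By the Arzel\`a--Ascoli theorem, a bounded sequence $(g_n)$ such that $\log g_n(1)$ is bounded has a boundedly convergent subsequence.

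In this section $z\in\cZ$, and the constants implicit in $\lesssim$ and $\asymp$ are uniform on bounded families. We write $W(g,h)=gh'-g'h$ and
\begin{equation}\label{e:sQ}
q:=\frac{z''}{z},\qquad s:=D\log z,\qquad Q:=x^2q=Ds+s^2-s .
\end{equation}
The functions $D^jQ$, $j\ge0$, are bounded.

\subsection{Regular and Jost solutions}
Define
\[
m(x):=\int_0^xz^{-2},\qquad y:=zm .
\]
Then $y''=qy$ and $W(z,y)=1$.

\begin{lemma}\label{l:y}
One has $y\asymp x/z$, $\int_x^\infty z^2\asymp xz^2$, and $y(t)\lesssim (t/x)^2y(x)$ for $t\le x$. Moreover $1/y\in\cZ$ and
\begin{equation}\label{e:zy}
\frac1{m(x)}=\frac{z(x)}{y(x)}=\int_x^\infty y^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le x$ we have $z(t)^{-2}\lesssim(t/x)^2z(x)^{-2}$, and for $t\ge x$ we have $z(t)^2\lesssim(x/t)^2z(x)^2$. Also $z(t)\asymp z(x)$ for $x/2\le t\le2x$. Hence $m\asymp xz^{-2}$ and $\int_x^\infty z^2\asymp xz^2$. The two estimates for $y$ follow, and so does $\Gamma_{\cZ}(1/y)\lesssim1$.

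The bounded function $v=D\log m=x/(z^2m)$ satisfies $Dv=v(1-2s-v)$. By induction all the $D^jv$ are bounded, so $1/y\in\cZ$. Finally, $(1/m)'=-y^{-2}$ and $m(x)\to\infty$ as $x\to\infty$, which gives \eqref{e:zy}.
\end{proof}

Let $\chi_0=1$ and
\begin{equation}\label{e:chi}
\chi_{j+1}(x)=\int_0^x\!\int_0^t\frac{y(r)^2}{y(t)^2}\chi_j(r)\,dr\,dt,\qquad \theta(x,k):=\sum_{j\ge0}(-k^2)^j\chi_j(x).
\end{equation}
By Lemma \ref{l:y} and induction, $0\le\chi_j\le(Cx)^{2j}/(2j)!$ and $0\le x\chi_j'\le(Cx)^{2j}/(2j-1)!$ for $j\geq1$. Thus $\theta$ is entire in $k^2$, it satisfies $(y^2\theta')'=-k^2y^2\theta$, and
\begin{equation}\label{e:theta}
|\theta-1|+x|\theta'|\lesssim|k|^2x^2\qquad\text{for }|k|x\le1 .
\end{equation}
The function $u(x,k):=y(x)\theta(x,k)$ is the \emph{regular solution} of $-u''+qu=k^2u$. It satisfies
\begin{equation}\label{e:type}
|u(x,k)|\lesssim y(x)e^{x|\Im k|},\qquad x>0,\ k\in\C .
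\end{equation}
For $|k|x\le1$ this follows from \eqref{e:theta}. At $x_0=1/|k|$ we have $|u|+|u'|/|k|\lesssim y(x_0)$. For $x>x_0$, the estimate then follows from variation of constants and Gr\"onwall's inequality, since $|k|^{-1}\int_{x_0}^\infty|q|\lesssim1$ and $y(x_0)\lesssim y(x)$.

For $\Im k\ge0$, $k\ne0$, the \emph{Jost solution} is obtained by iterating the Volterra equation
\begin{equation}\label{e:volterra}
f(x,k)=e^{ikx}+\int_x^\infty\frac{\sin k(t-x)}{k}\,q(t)f(t,k)\,dt .
\end{equation}
It is continuous in $k$ and holomorphic for $\Im k>0$. For real $k$ it is the solution in \eqref{e:MS}, and $f(x,-k)=\overline{f(x,k)}$. For any fixed $c>0$,
\begin{equation}\label{e:jost}
|e^{-ikx}f-1|+|e^{-ikx}f'/(ik)-1|\lesssim(|k|x)^{-1}\qquad\text{for }|k|x\ge c .
\end{equation}
The \emph{Jost function} is $J(k):=W(f(\cdot,k),u(\cdot,k))$.

The expression $-d^2/dx^2+q$ is limit point at $0$, because $z\gtrsim z(1)/x$ is not square integrable there. It is limit point at $\infty$ because $q$ is bounded there. Let $\cL$ be its self-adjoint realization in $L^2(0,\infty)$. Then $\cL\ge0$, since $\langle\cL g,g\rangle=\int z^2|(g/z)'|^2$ on the core $C_c^\infty(0,\infty)$. Also, $0$ is not an eigenvalue: the only solutions of $g''=qg$ that are square integrable near $0$ are the multiples of $y$, and $y\notin L^2(1,\infty)$.

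\begin{lemma}\label{l:J}
Let $\Im k\ge0$, $k\neq0$. Then $J(k)\ne0$ and, for every $p\in\C$,
\begin{equation}\label{e:limits}
\lim_{x\to0}\frac{f(x,k)}{z(x)}=J(k),\qquad \lim_{x\to0}W\big(f(\cdot,k),u(\cdot,p)\big)(x)=J(k).
\end{equation}
In particular, the limit in \eqref{e:P} exists and $P(k)=k^2|J(k)|^2/(4\pi^2)$.
\end{lemma}

\begin{proof}
If $J(k)=0$, then $f$ is a multiple of $u$. For real $k$ this is impossible, since $u$ is real and $W(f,\bar f)=-2ik$. For $\Im k>0$ it would make $k^2\notin[0,\infty)$ an eigenvalue of $\cL$.

Choose $c>0$ so that $|\theta-1|\le1/2$ for $x\le x_0:=c/|k|$. Since $(f/u)'=-J/u^2$,
\begin{equation}\label{e:fu}
\frac{f(x,k)}{u(x,k)}=\frac{f(x_0,k)}{u(x_0,k)}+J(k)\int_x^{x_0}\frac{dt}{u(t,k)^2},\qquad x\le x_0 .
\end{equation}
By \eqref{e:zy} and \eqref{e:theta}, the integral is $(1+o(1))/m(x)$ as $x\to0$. Multiplying by $u/z=m\theta$ gives the first limit.

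For the second, write $u(\cdot,p)=\omega\,u(\cdot,k)$ near $0$, where $\omega=1+O(x^2)$ and $\omega'=O(x)$. The Wronskian equals $\omega J+\omega'fu(\cdot,k)$, and $fu(\cdot,k)=O(zy)=O(x)$.
\end{proof}

\subsection{Dilations and the range of \texorpdfstring{$\Phi$}{Phi}}
It follows from \eqref{e:MS} and \eqref{e:P} that
\begin{equation}\label{e:scaling}
\Phi\big(c\,z(\lambda\,\cdot)\big)(k)=c^{-2}\lambda^2\,\Phi(z)(k/\lambda),\qquad c,\lambda>0 .
\end{equation}
In particular, $\Phi(x^{-\ell})$ is a positive multiple of $k^{2-2\ell}$ for every $\ell\ge1$.

\begin{proposition}\label{p:direct}
The map $\Phi$ sends $\cZ$ into $\cP$. It sends bounded families to bounded families, and it is continuous for bounded convergence. Moreover, for $\Im k\ge0$, $k\neq 0$, and some $c>0$,
\begin{equation}\label{e:Jsize}
|J(k)|\asymp\frac1{z(1/|k|)},\qquad\text{and}\qquad \left|\frac{f(x,k)}{J(k)}\right|\lesssim z(x)\quad\text{if }|k|x\le c .
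\end{equation}
\end{proposition}

\begin{proof}
Suppose that $z_n\to z$ boundedly. By dominated convergence, $y_n\to y$ locally uniformly together with its derivative, and $q_n\to q$ in $L^1(1,\infty)$. We can therefore pass to the limit in \eqref{e:chi} and \eqref{e:volterra}. Evaluating the Wronskian at $x=1$, we find that $J_n\to J$ locally uniformly in $\{\Im k\ge0,\ k\ne0\}$.

Consider the dilates $z^\lambda(x):=z(\lambda x)/z(\lambda)$, $\lambda>0$. They have the same $\Gamma_{\cZ}$ and $[\,\cdot\,]_j$ as $z$, and $z^\lambda(1)=1$. By \eqref{e:limits}, their Jost functions are
\[
J^\lambda(k)=z(\lambda)J(k/\lambda).
\]
By compactness, the continuity just proved, and Lemma \ref{l:J}, we have $|J^\lambda(k)|\asymp1$ for $|k|=1$. This is the first estimate in \eqref{e:Jsize}. For the second, note that $|f(x_0,k)|\lesssim1\lesssim|J(k)|z(x_0)$ in \eqref{e:fu}. Hence $|f/J|\lesssim y(x)\big(m(x_0)^{-1}+m(x)^{-1}\big)\lesssim z(x)$ for $x\le x_0$.

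In particular $P(1/x)\asymp(xz(x))^{-2}$, so that $\Gamma_{\cP}(P)\lesssim1$. Since $J(1/\lambda)=J^\lambda(1)/z(\lambda)$, to bound $[P]_j$ it suffices to bound the derivatives of $J^\lambda(1)$ with respect to $\log\lambda$. We compute this Wronskian at $x=1$ and examine its ingredients.

The potential of $z^\lambda$ is $Q(\lambda x)/x^2$. This is a smooth function of $\log\lambda$ with values in $L^1(1,\infty)$, and it is bounded with all its derivatives. By \eqref{e:volterra}, the Cauchy data of the Jost solution at $x=1$ also have bounded derivatives.

Next, $y^\lambda(x)=z(\lambda)y(\lambda x)/\lambda$, and its Cauchy data at $x=1$ have bounded derivatives by Lemma \ref{l:y}.

Finally, $\chi_j^\lambda(1)$ and $(\chi_j^\lambda)'(1)$ are integrals, over fixed simplices, of products of $j$ factors $y(\lambda r)^2/y(\lambda t)^2$. Each derivative of such a factor in $\log\lambda$ is bounded by a constant times the factor. So the derivatives of order $i$ of these integrals are at most $C_ij^iC^{2j}/(2j-1)!$, which is summable in $j$. This proves $[P]_j\lesssim1$ for every $j$, and completes the proof.
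\end{proof}

\subsection{Lowering the spectral index}
We shall use the classical Darboux transformation \cite{Cru}. If $\psi$ is a positive solution of $\psi''=(q+\kappa^2)\psi$, then
\begin{equation}\label{e:darboux}
g\longmapsto W(g,\psi)/\psi
\end{equation}
maps solutions of $-g''+qg=k^2g$ to solutions of the same equation with $q$ replaced by $q-2(\log\psi)''$.

\begin{lemma}\label{l:lift}
One has $\Phi(1/y)(k)=k^{-2}\,\Phi(z)(k)$.
\end{lemma}

\begin{proof}
Take $\kappa=0$ and $\psi=y$. The image of $z$ under \eqref{e:darboux} is $1/y$. Since $y'/y\to0$ at infinity, the Jost solution for $1/y$ is $W(f,y)/(-iky)$. Its quotient by $1/y$ tends to $J(k)/(-ik)$, by \eqref{e:limits} with $p=0$.
\end{proof}

\section{Connection with inverse spectral theory}\label{s:spectral}

In this section we identify $k^4/P$ with the spectral density of $\cL$ and prove Theorem \ref{t:formula}. Fix $z\in\cZ$ and let
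\[
\rho(k):=\frac{2k^2}{\pi|J(k)|^2}=\frac{k^4}{2\pi^3P(k)},\qquad \widehat g(k):=\int_0^\infty g(x)u(x,k)\,dx .
\]
For real $k\neq0$, comparison of Wronskians gives $2iku=\bar Jf-J\bar f$, that is,
\begin{equation}\label{e:split}
u(x,k)\rho(k)=\frac{k}{i\pi}\left(\frac{f(x,k)}{J(k)}-\frac{f(x,-k)}{J(-k)}\right),\qquad k>0 .
\end{equation}

\begin{lemma}\label{l:parseval}
The map $g\mapsto\widehat g$ extends to a unitary operator from $L^2(0,\infty)$ onto $L^2((0,\infty),\rho\,dk)$.
\end{lemma}

\begin{proof}
We use the following expansion theorem, see \cite[Section 3]{GZ} and \cite[Section 3]{KST}. Suppose that a Schr\"odinger operator on $(0,\infty)$ is limit point at both ends, and that it has a non-trivial solution which is square integrable near $0$, entire in the spectral parameter, and real for real values of it. Then integration against this solution is a unitary map onto $L^2(\R,\mu)$, for some Borel measure $\mu$, and it diagonalizes the operator.

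This applies to $\cL$ and $u$. The measure $\mu$ is carried by $(0,\infty)$, because $\cL\ge0$ and $0$ is not an eigenvalue. The kernel of $(\cL-k^2)^{-1}$ at $x_1\le x_2$ is $u(x_1,k)f(x_2,k)/J(k)$. It is continuous up to $k>0$, where by \eqref{e:split} its imaginary part is $k\,u(x_1,k)u(x_2,k)/|J(k)|^2$. Stone's formula gives $d\mu=\pi^{-1}k|J|^{-2}\,d(k^2)=\rho\,dk$.
\end{proof}

\begin{proposition}\label{p:PW}
For every $x>0$, the image of $L^2(0,x)$ under this operator is $\cE_x\cap L^2(\rho\,dk)$.
\end{proposition}

\begin{proof}
If $g\in L^2(0,x)$, then $\widehat g\in\cE_x$ by \eqref{e:type}.

Conversely, let $F\in\cE_x\cap L^2(\rho\,dk)$, and write $F=\widehat g$ with $g\in L^2(0,\infty)$. Since $P\in\cP$, we have $\rho(k)\ge ck^4$ for $k\ge1$. So $F\in L^2(\R)$, and the Paley--Wiener theorem gives $|F(k)|\le Ce^{x|\Im k|}$.

Take a real $h\in C_c^\infty(x,\infty)$ and put $\Psi(k)=\int h(t)f(t,k)\,dt$. By Lemma \ref{l:parseval} and \eqref{e:split},
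\begin{equation}\label{e:contour}
\int gh\,dt=\int_0^\infty F\,\widehat h\,\rho\,dk=\frac1{i\pi}\int_{\R}F(k)\frac{k\Psi(k)}{J(k)}\,dk .
\end{equation}
The last integrand is holomorphic in the upper half-plane and continuous up to $\R\setminus\{0\}$. By \eqref{e:Jsize}, it is bounded near $0$, and $1/J$ grows at most polynomially. Moreover $k^{2N}\Psi(k)=\int(\cL^Nh)f\,dt$ for every $N$. So \eqref{e:jost} gives $|\Psi(k)|\le C_N|k|^{-2N}e^{-x\Im k}$ for $|k|\ge1$. Closing the contour shows that \eqref{e:contour} vanishes. Hence $g=0$ on $(x,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:formula}]
By Proposition \ref{p:PW}, the functions allowed in \eqref{e:extremal} are the $\widehat g$ with $g$ in the unit ball of $L^2(0,x)$. Since $\widehat g(0)=\int_0^xgy$, we obtain
\begin{equation}\label{e:My}
M(x)=\int_0^xy^2 .
\end{equation}
Thus $y=\sqrt{M'}$, and \eqref{e:zfromM} is \eqref{e:zy}.
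\end{proof}

\section{A priori bounds and H\"older stability}\label{s:stability}

Throughout this section $z\in\cZ$ and $P=\Phi(z)$. The point is to obtain constants that depend only on $P$.

\subsection{The scaling argument}

\begin{lemma}\label{l:scaling}
For every $j\geq1$ one has $|D^jM|\le CM$, where $C$ depends only on $j$ and on a bound for $[P]_j$. If $D\log P\le4$ everywhere, then $DM\ge M$.
\end{lemma}

\begin{proof}
Substituting $F(k)=G(xk)$ in \eqref{e:extremal} gives
\begin{equation}\label{e:Mscaled}
M(x)=x\,\sup_{G\in\cE_1\setminus\{0\}}\frac{|G(0)|^2}{\int_0^\infty|G(\xi)|^2\rho(\xi/x)\,d\xi}.
\end{equation}
Fix $x_0>0$. By Proposition \ref{p:PW}, $\cE_1\cap L^2(\rho(\xi/x_0)d\xi)$ is a Hilbert space, and it contains a vector $E$ such that $G(0)=\langle G,E\rangle$ for all its elements $G$. Put
\[
w_t(\xi):=\frac{\rho(e^{-t}\xi/x_0)}{\rho(\xi/x_0)},\qquad t\in\R .
\]
Each $w_t$ is bounded above and below by positive constants, and $t\mapsto w_t$ is smooth with values in $L^\infty$. Its derivatives of order at most $j$ at $t=0$ are bounded in terms of $j$ and $[P]_j$.

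Let $T_t$ be the compression to our Hilbert space of multiplication by $w_t$. It is positive and invertible, and $T_0=I$. Then \eqref{e:Mscaled} reads
\[
M(x_0e^t)=x_0e^t\,\langle T_t^{-1}E,E\rangle .
\]
Since $M(x_0)=x_0\|E\|^2$, differentiation at $t=0$ gives the first claim. The first derivative is
\[
DM(x_0)=M(x_0)+x_0\int_0^\infty\big(4-D\log P(\xi/x_0)\big)|E(\xi)|^2\rho(\xi/x_0)\,d\xi ,
\]
which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stability} i)]
Let $[P]_{j+1}\le B$. In this proof, ``bounded'' means bounded in terms of $j$ and $B$.

Define $z_0=z$ and $z_{i+1}=1/y_i$, where $y_i=z_i\int_0^xz_i^{-2}$. By Lemmas \ref{l:y} and \ref{l:lift}, $z_i\in\cZ$ and $\Phi(z_i)=k^{-2i}P$. Take $n=\lceil B/2\rceil$, so that $D\log\Phi(z_n)\le0$. Let $M_n=\int_0^xy_n^2$. Lemma \ref{l:scaling} gives $xy_n^2=DM_n\ge M_n$ and
\[
|D^i(xy_n^2)|\le CM_n\le Cxy_n^2,\qquad i\le j .
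\]
Hence $[z_{n+1}]_j=[y_n]_j$ is bounded.

We now descend from $i+1$ to $i$. Suppose that $[z_{i+1}]_j$ is bounded. The functions $z_i$ and $1/z_{i+1}$ solve the same equation. With the notation \eqref{e:sQ}, this means
\begin{equation}\label{e:riccati}
Ds_i+s_i^2-s_i=Q_i=-Ds_{i+1}+s_{i+1}^2+s_{i+1}.
\end{equation}
So $Q_i,\dots,D^{j-2}Q_i$ are bounded. There is then a bounded number $R$ such that $Ds_i\le-s_i^2/2$ wherever $|s_i|\ge R$.

If $s_i<-R$ at some point, this inequality makes $s_i$ blow up at a larger finite value of $\log x$. If $s_i>R$ at some point, it blows up at a smaller one. Both are impossible, because $z_i$ is smooth and positive on $(0,\infty)$. Thus $|s_i|\le R$, and differentiating \eqref{e:riccati} shows that $[z_i]_j$ is bounded. After $n+1$ steps we reach $z_0=z$.
\end{proof}

Notice that this proof also bounds $[y]_j=[z_1]_j$.

\begin{lemma}\label{l:size}
With constants that depend only on bounds for $[P]_3$ and $\Gamma_{\cP}(P)$,
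\[
M(x)\asymp xy(x)^2\asymp x^5P(1/x),\qquad (xz(x))^2\asymp\frac1{P(1/x)} .
\]
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma_{\cP}(P)$. The ratio $\rho(\xi/x)/\rho(1/x)$ is at most $\Gamma$ for $\xi\le1$. For $\xi\ge1$ it lies between $1/\Gamma$ and $\xi^{4+[P]_1}$. Testing \eqref{e:Mscaled} with $G(\xi)=(\xi^{-1}\sin(\xi/N))^N$, for an integer $N>5+[P]_1$, gives $M(x)\gtrsim x/\rho(1/x)$.

On the other hand, every $G\in\cE_1\cap L^2(\R)$ satisfies $\sup_{\R}|G|^2\le\pi^{-1}\|G\|_{L^2(\R)}^2$. Therefore
\[
2\int_1^\infty|G|^2\ge\Big(1-\frac2\pi\Big)\|G\|^2_{L^2(\R)}\ge(\pi-2)|G(0)|^2 ,
\]
and $M(x)\lesssim x/\rho(1/x)$. We have shown that $M(x)\asymp x^5P(1/x)$.

It follows that $M(x/\Lambda)\lesssim\Lambda^{-5}M(x)$ for $\Lambda\ge1$. Fix $\Lambda$ so that $M(x/\Lambda)\le M(x)/2$. As $[y]_1$ is bounded, \eqref{e:My} gives $M(x)\asymp\int_{x/\Lambda}^xy^2\asymp xy(x)^2$. In particular $y(t)^2\gtrsim(t/x)^4y(x)^2$ for $t\ge x$. Then \eqref{e:zy} yields $z\asymp x/y$, which is the last claim.
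\end{proof}

\subsection{Continuity and stability of the inverse}

\begin{proposition}\label{p:closed}
Let $z_n\in\cZ$, and suppose that $\Phi(z_n)\to P$ boundedly. Then $P=\Phi(z)$ for some $z\in\cZ$, and $z_n\to z$ boundedly.
\end{proposition}

\begin{proof}
By Theorem \ref{t:stability} i) and Lemma \ref{l:size}, the family $(z_n)$ is bounded and so is $\log z_n(1)$. Hence every subsequence has a boundedly convergent subsequence. Its limit $z$ satisfies $\Phi(z)=P$ by Proposition \ref{p:direct}. By Theorem \ref{t:formula}, this limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stability} ii)]
Let $\delta=\sup|\log(P_1/P_2)|\le1$, and let $M_i$, $y_i$ correspond to $P_i$, $i=1,2$. Formula \eqref{e:extremal} gives at once $\sup|\log(M_1/M_2)|\le\delta$. All the derivatives $D^N\log M_i$, $N\ge1$, are bounded by Lemma \ref{l:scaling}. We use the Landau--Kolmogorov inequality
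\begin{equation}\label{e:LK}
\|D^jg\|_\infty\le C_N\|g\|_\infty^{1-j/N}\|D^Ng\|_\infty^{j/N},\qquad 0\le j\le N .
\end{equation}
Fix $\gamma<\gamma'<1$. For large $N$, \eqref{e:LK} shows that $D\log M_1-D\log M_2=O(\delta^{\gamma'})$. Now $xy_i^2=M_i\,D\log M_i$, and $D\log M_i\asymp1$ by Lemma \ref{l:size}. So $\log(y_1/y_2)=O(\delta^{\gamma'})$, and \eqref{e:zy} gives $\log(z_1/z_2)=O(\delta^{\gamma'})$. A second application of \eqref{e:LK}, together with part i), gives the estimate for the derivatives.
\end{proof}

\section{Existence of a pump field with a given spectrum}\label{s:existence}

Proposition \ref{p:closed} says that $\Phi(\cZ)$ is closed. To see that it is dense, we multiply spectra by rational functions, as in the classical construction of Bargmann potentials \cite{Bar,CS}. What has to be checked is that the transformed pump fields stay in $\cZ$.

\begin{lemma}\label{l:rational}
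If $P\in\Phi(\cZ)$ and $\alpha,\beta>0$, then $\dfrac{k^2+\alpha^2}{k^2+\beta^2}\,P\in\Phi(\cZ)$.
\end{lemma}

\begin{proof}
Let $z\in\cZ$ and $\kappa>0$. In this proof constants may depend on $z$ and $\kappa$. Put
\[
\psi_+=u(\cdot,i\kappa),\qquad\psi_-=f(\cdot,i\kappa),\qquad W_\pm=W(z,\psi_\pm)=z^2(\psi_\pm/z)',
\]
so that $W_\pm'=\kappa^2z\psi_\pm$.

\emph{Signs and sizes.} By \eqref{e:chi} and \eqref{e:theta}, $\psi_+\ge y$, $\psi_+/y\to1$ and $W_+\to1$ as $x\to0$. Hence $W_+\geq1$.

For the other sign, $W_-=-\kappa^2\int_x^\infty z\psi_-$. So $\psi_-/z$ is decreasing on any interval $(x_0,\infty)$ on which $\psi_->0$. It follows that $\psi_->0$ and $W_-<0$ everywhere. By Lemma \ref{l:J}, $\psi_-/z$ has a finite positive limit at $0$. Lemma \ref{l:y} then gives $|W_-|\asymp xz^2$ on $(0,1]$. In particular $|W_-|\to\infty$ as $x\to0$.

Define
\[
g_\pm:=\frac{W_\pm}{z\psi_\pm}=\frac{\psi_\pm'}{\psi_\pm}-\frac{z'}z,\qquad z_\pm:=|g_\pm|\,z=\pm\frac{W(z,\psi_\pm)}{\psi_\pm}.
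\]
As $x\to\infty$ we have $g_\pm\to\pm\kappa$. For the upper sign this uses $J(i\kappa)\ne0$, which says that $\psi_+$ is not the decaying solution. On $(0,1]$ we have $g_+\asymp1/x$ and $|g_-|\asymp x$. Therefore
\begin{equation}\label{e:zpm}
z_\pm\asymp\Big(\frac{1+x}{x}\Big)^{\pm1}z .
\end{equation}

\emph{Derivatives.} We claim that $[z_\pm]_j<\infty$ for all $j$. Both functions $g=g_\pm$ solve
\begin{equation}\label{e:g}
g'=\kappa^2-g^2-2sg/x .
\end{equation}
On $(0,1]$ the functions $h_1=x/g$ and $h_2=xg$ are bounded, and
\[
D\log|g|=\kappa^2h_1-h_2-2s,\qquad Dh_1=h_1(1-D\log|g|),\qquad Dh_2=h_2(1+D\log|g|).
\]
By induction, all the $D^j\log|g|$, $j\ge1$, are bounded there.

On $[1,\infty)$, all derivatives of $g$ are bounded by \eqref{e:g}. Let $j\ge1$, and suppose that $g^{(i)}=O(x^{-1-i})$ for $1\le i<j$. Differentiating \eqref{e:g} $j$ times gives
\[
(g^{(j)})'+2(g+s/x)\,g^{(j)}=O(x^{-1-j}).
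\]
The coefficient $2(g+s/x)$ tends to $\pm2\kappa$, and $g^{(j)}$ is bounded. We integrate from a large fixed point for the upper sign, and from infinity for the lower sign. In both cases $g^{(j)}=O(x^{-1-j})$. This proves the claim.

\emph{Spectra.} Up to sign, $z_\pm$ is the image of $z$ under \eqref{e:darboux} with $\psi=\psi_\pm$. For $k>0$ its Jost solution is $f_\pm=W(f,\psi_\pm)/((\pm\kappa-ik)\psi_\pm)$. Hence
\[
\left|\frac{f_\pm}{z_\pm}\right|^2=\frac1{k^2+\kappa^2}\left|\frac{W(f,\psi_\pm)}{W_\pm}\right|^2 .
\]
For the upper sign, the quotient of Wronskians tends to $J(k)$ as $x\to0$, by \eqref{e:limits}. For the lower sign, $W(f,\psi_-)'=(k^2+\kappa^2)\kappa^{-2}(f/z)\,W_-'$, with $W_-'>0$ and $|W_-|\to\infty$. So the quotient tends to $(k^2+\kappa^2)\kappa^{-2}J(k)$. The spectra of $z_+$ and $z_-$ are thus
\[
\frac{\Phi(z)}{k^2+\kappa^2}\qquad\text{and}\qquad\frac{k^2+\kappa^2}{\kappa^4}\,\Phi(z).
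\]

\emph{Conclusion.} Let $P=\Phi(z)$, and form $z_+$ with $\kappa=\beta$. By \eqref{e:zpm}, $z_+\in\cZ$. Now form $(z_+)_-$ with $\kappa=\alpha$. By \eqref{e:zpm} it is comparable to $z$, so it also belongs to $\cZ$. A constant multiple of it has the required spectrum.
\end{proof}

We need a truncation of the half-line. Fix a smooth non-decreasing function $\zeta$ on $\R$ that equals the identity on $[-1,1]$ and is constant on each of $(-\infty,-2]$ and $[2,\infty)$. Set
\begin{equation}\label{e:trunc}
\sigma_n(k):=\exp\big(n\,\zeta(n^{-1}\log k)\big).
\end{equation}
The function $\sigma_n$ is non-decreasing, equals the identity on $[e^{-n},e^n]$, and is constant near $0$ and near $\infty$. Each $[\sigma_n]_j$ is bounded uniformly in $n$.

\begin{proof}[Proof of Theorem \ref{t:bijection}]
By Proposition \ref{p:direct} and Theorem \ref{t:formula}, only surjectivity remains. Use the variable $v=1/(1+k^2)\in(0,1)$, in which $D=-2v(1-v)\,d/dv$. Let $\cG$ be the set of real $L\in C^\infty[0,1]$ such that multiplication by $e^{L(v)}$ and by $e^{-L(v)}$ both preserve $\Phi(\cZ)$.

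The set $\cG$ is an additive group. It is closed in $C^\infty[0,1]$ by Proposition \ref{p:closed}, and it contains the constants by \eqref{e:scaling}. Lemma \ref{l:rational} shows that it contains
\[
\log(1+cv)=\log\frac{k^2+1+c}{k^2+1}\qquad\text{for every }c>0 .
\]
Suppose that $\cG$ contains all real polynomials of degree less than $j$, where $j\geq1$. Subtracting a Taylor polynomial from $\log(1+cv)$, we find that it contains a function
\[
j^{-1}c^j\big(v^j+O(c)\big),
\]
where the error is measured in $C^\infty[0,1]$. As $c\to0$, suitable integer multiples of these functions converge to any given real multiple of $v^j$. By induction $\cG$ contains all real polynomials, and hence all real functions in $C^\infty[0,1]$.

Since $\Phi(1/x)$ is constant, $\Phi(\cZ)$ contains every smooth positive function that is constant near $0$ and near $\infty$. If $P\in\cP$, then $P\circ\sigma_n$ is such a function, and $P\circ\sigma_n\to P$ boundedly. Proposition \ref{p:closed} gives $P\in\Phi(\cZ)$.
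\end{proof}

We record how the behavior of $z$ and $P$ at the ends of the half-line is related.

\begin{lemma}\label{l:ends}
Let $z\in\cZ$, $P=\Phi(z)$ and $\ell\ge1$. Then $x^\ell z(x)$ has a finite positive limit as $x\to0$ if and only if $k^{2\ell-2}P(k)$ has one as $k\to\infty$. The same holds with $x\to\infty$ and $k\to0$.
\end{lemma}

\begin{proof}
By \eqref{e:scaling}, the spectrum of $\lambda^\ell z(\lambda x)$ is $\lambda^{2-2\ell}P(k/\lambda)$. The condition on $z$ says that the first family converges boundedly to a multiple of $x^{-\ell}$, as $\lambda\to0$ or $\lambda\to\infty$. The condition on $P$ says that the second converges boundedly to a multiple of $k^{2-2\ell}$. These are equivalent by Propositions \ref{p:direct} and \ref{p:closed} and the injectivity of $\Phi$.
\end{proof}

\section{From the pump field to the potential}\label{s:potential}

For a model, put $b=1/a$. Since $dt=-a\,dx$, we have $H=b'$ and $\eps=\frac{d}{dt}(1/H)=-b\,(1/b')'$. Also $\eps=z^2b^2/2$. Thus
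\begin{equation}\label{e:b}
\Big(\frac1{b'}\Big)'=-\frac12z^2b,\qquad b'>0,\qquad b(0^+)=0 .
\end{equation}
Equivalently $b''=\frac12z^2b\,(b')^2$, so $b$ is convex.

Conversely, let $z$ be smooth and positive, and let $b$ solve \eqref{e:b} on $(0,\infty)$. Define
\begin{equation}\label{e:V}
a=\frac1b,\qquad\phi(x)=\int_x^1zb',\qquad V(\phi(x))=\Big(3-\frac{z^2b^2}2\Big)(b')^2 .
\end{equation}
As $\phi'<0$, this defines a smooth function $V$ on an open interval. We have $H=b'$, $\eps=z^2b^2/2$ and $\dot\phi^2=2\eps H^2=-2\dot H$. The first equation in \eqref{e:friedmann} follows. Differentiating it and dividing by $\dot\phi$ gives the second. So \eqref{e:V} is a model with pump field $z$. Every model is of this form, because \eqref{e:friedmann} implies $\dot\phi^2=-2\dot H$. Models with pump field $z$ are therefore in bijection with solutions of \eqref{e:b}.

\begin{proof}[Proof of Theorem \ref{t:model}]
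Let $z\in\cZ$ and $P=\Phi(z)$. By Lemma \ref{l:size}, the integral condition in \eqref{e:IR} is equivalent to
\begin{equation}\label{e:zint}
\int_1^\infty xz^2\,dx<\infty .
\end{equation}
If $b$ solves \eqref{e:b}, then $\int_1^\infty z^2b\le2/b'(1)$, and $b(x)\ge b(1)x$ for $x\ge1$ by convexity. So \eqref{e:zint} is necessary. In view of Theorem \ref{t:bijection}, it remains to assume \eqref{e:zint} and prove i) and ii).

\emph{Existence.} Consider the set of non-decreasing $H_*$-Lipschitz functions $b$ on $[0,\infty)$ with $b(0)=0$. It is convex, and compact for locally uniform convergence. The map
\[
b\longmapsto\int_0^x\Big(\frac1{H_*}+\frac12\int_t^\infty z^2b\Big)^{-1}dt
\]
sends this set into itself. It is continuous by \eqref{e:zint} and dominated convergence. By the Schauder--Tychonoff theorem it has a fixed point. This is a smooth solution of \eqref{e:b} with $b'(\infty)=H_*$.

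\emph{Uniqueness.} Let $b_1,b_2$ be two such solutions, with $b_1>b_2$ somewhere. Since both vanish at $0$, there is a point where $b_1>b_2$ and $b_1'>b_2'$. There $1/b_1'-1/b_2'$ is negative, and by \eqref{e:b} it decreases as long as $b_1>b_2$. So both inequalities persist up to infinity, and $1/b_1'-1/b_2'$ cannot tend to $0$. This is a contradiction.

\emph{The bounds \eqref{e:epseta}.} The first follows from $b\le H_*x$. Put $r=xb'/b$, so that $r\ge1$ by convexity. Then $D\log a=-r$ and $D\log\eps=2(s+r)$. Hence
\begin{equation}\label{e:eta}
\eta=-2-\frac{2s}{r},
\end{equation}
which gives the second.

\emph{Proof of ii).} Let $\ell=(3-n_s)/2>1$ and $\eps_0=1-1/\ell=\frac{1-n_s}{3-n_s}$. By Lemma \ref{l:ends}, there are positive numbers $x_1$, $c_-$, $c_+$ such that
\[
c_-\le x^\ell z\le c_+\quad\text{on }(0,x_1],\qquad (c_+/c_-)^2\eps_0\le\bar\eps .
\]
The function $b_0=\sqrt{2\eps_0}\,x^\ell/c_-$ solves $b_0''=\frac12c_-^2x^{-2\ell}b_0(b_0')^2$. If $H_*$ is small, then $b(x_1)\le H_*x_1\le b_0(x_1)$.

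At a positive interior maximum of $b-b_0$ on $[0,x_1]$ we would have $b'=b_0'$, and therefore $b''>b_0''$, which is impossible. So $b\le b_0$ on $(0,x_1]$, and there $\eps=z^2b^2/2\le(c_+/c_-)^2\eps_0\le\bar\eps$.

On $[x_1,\infty)$ the function $xz$ is bounded, so \eqref{e:epseta} gives $\eps\le\bar\eps$ for small $H_*$. Finally, $V=(3-\eps)H^2>0$.
\end{proof}

Formulas \eqref{e:extremal}, \eqref{e:zfromM}, \eqref{e:b} and \eqref{e:V}, applied in this order, reconstruct $V$ from $P$ and $H_*$.

\begin{remark}
Consider a model with $z\in\cZ$ and $\eps\le\bar\eps<1$. From $(b/b')'=1-\eps$ we get $1\le r\le1/(1-\bar\eps)$. The equations $Dr=r(1-r+\eps r)$ and $D\eps=2\eps(s+r)$ show that $[a]_j<\infty$ for all $j$. Also $xa$ is non-increasing, so $a\in\cZ$. The tensor power spectrum is $8\Phi(a)$. By Theorem \ref{t:formula}, it determines $a$, and hence the potential and the scalar spectrum, among all such models.
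\end{remark}

\section{Spectra with prescribed features}\label{s:features}

\begin{proof}[Proof of Corollary \ref{c:growth}]
Fix a smooth function $\omega:(0,\infty)\to[0,1]$ that vanishes on $(0,1/2]$ and equals $1$ on $[1,\infty)$. Define $P$ by $P(k)=Ak^{n_s-1}$ for $k\le k_1/2$ and
\[
D\log P(k)=n_s-1+(p+1-n_s)\,\omega(k/k_1)\,\omega(k_2/k).
\]
This function has the stated form and satisfies \eqref{e:IR}. Theorem \ref{t:model} gives a model with spectrum $P$, with $V>0$ and with $\eps\le\bar\eps$. The quantity $[P]_3$ is bounded in terms of $p$ and $n_s$ alone. So is $[z]_2$, by Theorem \ref{t:stability} i), and the bound on $\eta$ follows from \eqref{e:epseta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite}]
A pump field with a finite feature belongs to $\cZ$, and its spectrum satisfies ii) by Lemma \ref{l:ends}. Property ii) is preserved by uniform limits of the logarithm. So i) implies ii).

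Conversely, assume ii). The logarithm of $k^{1-n_s}P$ is a uniform limit of smooth functions that are constant near $0$ and near $\infty$. We may therefore assume that $P\in\cP$. Write $P=\Phi(z)$ and $g=x^\ell z$. By Lemma \ref{l:ends}, $g$ has finite positive limits at both ends. With $\sigma_n$ as in \eqref{e:trunc}, put
\[
z_n(x):=x^{-\ell}g(\sigma_n(x)).
\]
These functions have finite features and form a bounded family in $\cZ$. Moreover $\sup|\log(z_n/z)|\to0$.

Let $(\lambda_n)$ be any sequence of positive numbers. Every subsequence has a further subsequence along which $z_n(\lambda_n\,\cdot)/z(\lambda_n)$ and $z(\lambda_n\,\cdot)/z(\lambda_n)$ converge boundedly, necessarily to the same limit. By Proposition \ref{p:direct}, the ratio of their spectra at $k=1$ tends to $1$. By \eqref{e:scaling}, this ratio is $\Phi(z_n)(1/\lambda_n)/P(1/\lambda_n)$. As $(\lambda_n)$ was arbitrary, $\sup|\log(\Phi(z_n)/P)|\to0$.

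The spectra $\Phi(z_n)$ form a bounded family by Proposition \ref{p:direct}. The convergence of the derivatives thus follows from \eqref{e:LK}.
\end{proof}

\begin{thebibliography}{CMPW24}

\bibitem[Bar49]{Bar} V.~Bargmann, \emph{On the connection between phase shifts and scattering potential}, Rev. Mod. Phys. 21 (1949), 488--493.

\bibitem[BR16]{BR} R.~V.~Bessonov and R.~V.~Romanov, \emph{An inverse problem for weighted Paley--Wiener spaces}, Inverse Problems 32 (2016), 115007.

\bibitem[BCP19]{BCP} C.~T.~Byrnes, P.~S.~Cole and S.~P.~Patil, \emph{Steepest growth of the power spectrum and primordial black holes}, JCAP 06 (2019), 028; arXiv:1811.11158.

\bibitem[CMM19]{CMM} P.~Carrilho, K.~A.~Malik and D.~J.~Mulryne, \emph{Dissecting the growth of the power spectrum for primordial black holes}, Phys. Rev. D 100 (2019), 103529; arXiv:1907.05237.

\bibitem[CS89]{CS} K.~Chadan and P.~C.~Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

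\bibitem[CMPW24]{CMPW} M.~Cielo, G.~Mangano, O.~Pisanti and D.~Wands, \emph{Steepest growth in the primordial power spectrum from excited states at a sudden transition}, arXiv:2410.22154.

\bibitem[CGBP22]{CGBP} P.~S.~Cole, A.~D.~Gow, C.~T.~Byrnes and S.~P.~Patil, \emph{Smooth vs instant inflationary transitions: steepest growth re-examined and primordial black holes}, arXiv:2204.07573.

\bibitem[Cru55]{Cru} M.~M.~Crum, \emph{Associated Sturm--Liouville systems}, Quart. J. Math. Oxford (2) 6 (1955), 121--127.

\bibitem[dB68]{dB} L.~de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem[DM76]{DM} H.~Dym and H.~P.~McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press, 1976.

\bibitem[GL51]{GL} I.~M.~Gel'fand and B.~M.~Levitan, \emph{On the determination of a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser. Mat. 15 (1951), 309--360.

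\bibitem[GZ06]{GZ} F.~Gesztesy and M.~Zinchenko, \emph{On spectral theory for Schr\"odinger operators with strongly singular potentials}, Math. Nachr. 279 (2006), 1041--1082.

\bibitem[HHJ05]{HHJ} S.~Habib, K.~Heitmann and G.~Jungman, \emph{Inverse-scattering theory and the density perturbations from inflation}, Phys. Rev. Lett. 94 (2005), 061303.

\bibitem[HB90]{HB} H.~M.~Hodges and G.~R.~Blumenthal, \emph{Arbitrariness of inflationary fluctuation spectra}, Phys. Rev. D 42 (1990), 3329--3333.

\bibitem[IL24]{IL} K.~Inomata and X.~Luo, \emph{Constraints on the sharpness of the curvature power spectrum}, arXiv:2410.07086.

\bibitem[JSGL05]{JSGL} M.~Joy, E.~D.~Stewart, J.-O.~Gong and H.-C.~Lee, \emph{From the spectrum to inflation: an inverse formula for the general slow-roll spectrum}, JCAP 04 (2005), 012.

\bibitem[KST12]{KST} A.~Kostenko, A.~Sakhnovich and G.~Teschl, \emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. 2012, 1699--1747.

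\bibitem[LLK+97]{LLK} J.~E.~Lidsey, A.~R.~Liddle, E.~W.~Kolb, E.~J.~Copeland, T.~Barreiro and M.~Abney, \emph{Reconstructing the inflaton potential---an overview}, Rev. Mod. Phys. 69 (1997), 373--410.

\bibitem[MP23]{MP} N.~Makarov and A.~Poltoratski, \emph{Etudes for the inverse spectral problem}, J. London Math. Soc. (2) 108 (2023), 916--977.

\bibitem[MFB92]{MFB} V.~F.~Mukhanov, H.~A.~Feldman and R.~H.~Brandenberger, \emph{Theory of cosmological perturbations}, Phys. Rep. 215 (1992), 203--333.

\bibitem[RSSS20]{RSSS} H.~V.~Ragavendra, P.~Saha, L.~Sriramkumar and J.~Silk, \emph{PBHs and secondary GWs from ultra slow roll and punctuated inflation}, arXiv:2008.12202.

\bibitem[SBB89]{SBB} D.~S.~Salopek, J.~R.~Bond and J.~M.~Bardeen, \emph{Designing density fluctuation spectra in inflation}, Phys. Rev. D 40 (1989), 1753--1788.

\bibitem[Sta05]{Sta} A.~A.~Starobinsky, \emph{Inflaton field potential producing the exactly flat spectrum of adiabatic perturbations}, JETP Lett. 82 (2005), 169--173.

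\bibitem[Tas20]{Tas} G.~Tasinato, \emph{An analytic approach to non-slow-roll inflation}, arXiv:2012.02518.

\bibitem[Wan99]{Wan} D.~Wands, \emph{Duality invariance of cosmological perturbation spectra}, Phys. Rev. D 60 (1999), 023507.

\end{thebibliography}

\end{document}
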